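\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\mC}{\mathbb{C}}\newcommand{\mP}{\mathbb{P}}\newcommand{\mK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\ep}{\varepsilon}\newcommand{\ph}{\varphi}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}
\title{Enumeration of singular fibres of elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the class of the locus of Weierstrass fibrations with any given collection of Kodaira fibres, over an arbitrary family of smooth base curves. After the positions of the fibres are marked, the locus degenerates to a union of linear strata, whose multiplicities count plane graphs. For one fibre $I_k$ or $I_k^*$ this gives an algebraic generating function covering all $k$. Over $\mP^1$ we also treat the extreme non-universal case. We obtain a closed formula for the number of elliptic surfaces, of any Euler number, with arbitrary prescribed fibres over general points, whenever the conditions leave finitely many surfaces.
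\end{abstract}
\tableofcontents

\section{Introduction, definitions and results}
\subsection{The setting}
We work over $\mC$. A Weierstrass fibration over a smooth curve is given by
\[
y^2=x^3-3ax+2b,\qquad a\in H^0(\cL^4),\quad b\in H^0(\cL^6).
\]
Put $\ph=a^3/b^2$, so that $j=1728\,\ph/(\ph-1)$. To each Kodaira type $T$ we attach a triple $(\alpha,\beta,k)$:
\[
\begin{array}{c|cccccccc}
T&I_k\ (k\ge1)&II&III&IV&I_k^*\ (k\ge0)&IV^*&III^*&II^*\\\hline
\alpha&0&1&1&2&2&3&3&4\\
\beta&0&1&2&2&3&4&5&5\\
k&k&0&0&0&k&0&0&0
\end{array}
\]
The pair $(a,b)$ \emph{satisfies} $T$ at a point if there $\ord a=\alpha$, $\ord b=\beta$ and, when $k>0$, $\ord(\ph-1)\ge k$. These germs have the same closure as the germs with a fibre of type $T$ \cite[Table IV.3.1]{Mir}. Their codimension is the \emph{weight} $w=\alpha+\beta+k$. We call $T$ \emph{linear} if $k=0$ and \emph{non-linear} otherwise.

Let $\cC\to S$ be a smooth family of curves over a smooth base, carrying a Weierstrass fibration, and let $\cC^s$ be its fibre power. For $d=(d_1,\dots,d_s)$ let $\cP_d(\cL^c)$ be the vector bundle on $\cC^s$ with fibre $H^0(\cL^c|_{\sum d_it_i})$ at $(t_1,\dots,t_s)$. Its top Chern class is
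\begin{equation}\label{euler}
e_d(c)=\prod_{i=1}^s\ \prod_{j=0}^{d_i-1}\Big(c\lambda_i+j\psi_i-\sum_{l<i}d_l\delta_{li}\Big).
\end{equation}
Here $\lambda_i,\psi_i$ are the pull-backs of $c_1(\cL),c_1(\omega_{\cC/S})$ from the $i$-th factor, and $\delta_{li}$ are the diagonals.

Fix types $\bT=(T_1,\dots,T_s)$ and an integer $n_0>\sum w_i$. Let $E=\cP_d(\cL^4)\oplus\cP_d(\cL^6)$ with $d=(n_0,\dots,n_0)$. Let $Z^\circ_\bT\subset E$ be the locus where the $t_i$ are distinct and $T_i$ is satisfied at $t_i$. Its closure $Z_\bT$ has codimension $\sum w_i$. The \emph{class of the lifted stratum}, $[\tilde\Sigma_\bT]\in A^*(\cC^s)$, is the pull-back of $[Z_\bT]$ by the section $(a,b)$.

\subsection{The problem, earlier work and main results}
Our aim is to compute these classes and to count the corresponding surfaces. The difficulty lies in the non-linear types. The equations $a^3\equiv b^2\bmod t^k$ define, besides the stratum $I_k$, components with $a(0)=b(0)=0$, and for large $k$ these have excess dimension. The closest earlier results known to us are the following.
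\begin{itemize}
\item Clebsch \cite{Cle} found that a general binary sextic is a cube plus a square in $40$ ways. The number of rational elliptic surfaces with nodal fibres over $11$ general points is $3762$. This number goes back to Zariski; see Vakil \cite{Vak}.
\item Davenport \cite{Dav} bounded $\deg(a^3-b^2)$ from below, and Stothers \cite{Sto} counted the extremal pairs. They correspond to surfaces with one maximal fibre \cite{Shi,Deg}. Pakovich and Zvonkin \cite{PZ} describe such pairs by weighted plane trees.
\item Beauville \cite{Bea} and Miranda and Persson \cite{MP} classified configurations of semistable fibres, for four singular fibres and for K3 surfaces respectively.
\item Canning and Kong \cite{CK} and Canning, Di Lorenzo and Inchiostro \cite{CDI} computed the Chow rings of the moduli of Weierstrass fibrations over $\mP^1$. Their relations come from the non-minimal locus and the locus $a^3=b^2$.
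\end{itemize}
We have not found in the literature a formula for the class of $I_k$ for general $k$, or a count of surfaces with general prescribed types.

\begin{Definition}\label{defh}
Suppose $\bT$ contains a non-linear type, $\alpha+\beta=1+\sum(w_i-1)$ and $3\alpha\ne2\beta$. Then $h(\bT;\alpha,\beta)$ is the number of collections $(A,B,\tau_1,\dots,\tau_s)$ such that $A,B$ are monic polynomials of degrees $\alpha,\beta$, the points $\tau_i\in\mC$ are distinct, $\tau_1=0$, and $(A,B)$ satisfies $T_i$ at $\tau_i$.
\end{Definition}
For such a collection $A^3/B^2$ is branched only over $0,1,\infty$ (Lemma \ref{rigid}). Thus $h$ is $|3\alpha-2\beta|$ times a genus zero Hurwitz number with three branch points, which is a finite count of plane graphs.

A \emph{decorated partition} is a partition $\Pi$ of $\{1,\dots,s\}$ with a pair $(\alpha_J,\beta_J)$ for each block $J$. Each block must be of one of two kinds.
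\begin{itemize}
\item $J=\{i\}$ with $T_i$ linear, and $(\alpha_J,\beta_J)=(\alpha_i,\beta_i)$. Put $h_J=1$.
\item $J$ contains a non-linear type, $\alpha_J+\beta_J=1+\sum_{i\in J}(w_i-1)$ and $3\alpha_J<2\beta_J$. Put $h_J=h((T_i)_{i\in J};\alpha_J,\beta_J)$.
\end{itemize}
Let $\iota_\Pi:\cC^{|\Pi|}\to\cC^s$ be the corresponding diagonal.

\begin{Theorem}\label{thmA}
For every collection $\bT$ of Kodaira types,
\[
[\tilde\Sigma_\bT]=\sum_{(\Pi,\alpha,\beta)}\Big(\prod_{J\in\Pi}h_J\Big)\ \iota_{\Pi*}\big(e_\alpha(4)\,e_\beta(6)\big),
\]
where the sum is over decorated partitions. The formula also holds if $3\alpha_J<2\beta_J$ is replaced throughout by $3\alpha_J>2\beta_J$.
\end{Theorem}

For one fibre the multiplicities have a closed form. Let
\[
u(q)=\frac{1-\sqrt{1-4q}}2=\sum_{m\ge1}u_mq^m=q+q^2+2q^3+5q^4+\cdots
\]
For non-linear $T$ put $K_T^\pm(X,Y)=\sum h(T;\alpha,\beta)X^\alpha Y^\beta$, summed over $\pm(2\beta-3\alpha)>0$. For linear $T$ put $K^\pm_T=X^\alpha Y^\beta$.

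\begin{Theorem}\label{thmB}
With $u=u(X^2Y^3)$,
\[
\sum_{k\ge1}K^+_{I_k}=\frac{2Y+\frac u{XY}}{1-Y-\frac u{XY}},\qquad
\sum_{k\ge1}K^-_{I_k}=\frac{3X+\frac{2u}Y+\frac u{XY^2}}{1-X-\frac uY-\frac u{XY^2}}.
\]
Here $K^\pm_{I_k}$ is the homogeneous part of degree $k$. Moreover $K^\pm_{I_k^*}=X^2Y^3K^\pm_{I_k}$.
\end{Theorem}
By Theorem \ref{thmA}, the class of one fibre $T$ is obtained from $K_T^+$ by the substitution
\[
X^\alpha Y^\beta\mapsto\prod_{i=0}^{\alpha-1}(4\lambda+i\psi)\prod_{j=0}^{\beta-1}(6\lambda+j\psi).
\]

\subsection{Beyond the universal range}
The class $[\tilde\Sigma_\bT]$ is the class of the closure of the actual locus when the family is versal for the jets involved. This holds for the family of all pairs $(a,b)$ on a fixed curve of genus $g$ if $4\deg\cL>2g-2+sn_0$. When the number of conditions approaches the number of parameters, the pairs with $a^3=b^2$, $a=0$ or $b=0$ give excess intersections. Over $\mP^1$, with the positions of the fibres fixed, we compute these exactly. Put
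\begin{gather*}
G=\Big(1-\sum_{m\ge1}\frac{(5m-1)^2}{m+1}u_mq^m\Big)^{-1},\\
F_{I_k}=1+\sum_{m\ge1}(5m-k)\,q^m\,[z^kq^m]\log\frac1{1-z\,u(q)-z^{-1}u(qz^5)},\\
F_{II}=\sum_{m\ge1}(5m-2)u_mq^m,\qquad F_{III}=\sum_{m\ge1}(5m-3)u_mq^m,\\
F_{IV}=\frac q2+\frac12\sum_{m\ge1}(5m-4)u_mq^m.
\end{gather*}
For $I_0^*,I_k^*,IV^*,III^*,II^*$ let $F$ be $q,\ qF_{I_k},\ qF_{II},\ qF_{III},\ qF_{IV}$ respectively.

\begin{Theorem}\label{thmC}
Let $\sum w_i=5n+1$ and let $t_1,\dots,t_s\in\mP^1$ be general. Let $N(\bT)$ be the number of pairs of binary forms $(a,b)$ of degrees $2n,3n$, up to $(a,b)\sim(\gamma^2a,\gamma^3b)$, with $\ph$ non-constant and $T_i$ satisfied at $t_i$. Then $N(\bT)=U-C$, where
\[
U=\frac1{6\cdot108^n}\,[z^{2n}]\,\frac{\prod_iK^+_{T_i}(2z,3)-\prod_iK^-_{T_i}(2z,3)}{1-z},\qquad
C=[q^n]\ G\prod_iF_{T_i}.
\]
For even $n$ this is the number of non-isotrivial relatively minimal elliptic surfaces over $\mP^1$ with a section, Euler number $6n$, and a fibre of type $T_i$ over $t_i$. All their other singular fibres are of type $I_1$.
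\end{Theorem}
If all the types are $I_k$ or $I^*_k$, the first product in $U$ has degree at most $2n$ in $z$ and the second is divisible by $z^{2n+1}$. In that case $U=\prod_iK^+_{T_i}(2,3)/(6\cdot108^n)$.

\subsection{The method}
For Theorem \ref{thmA} we replace $\ph$ by $\ep\ph$ and let $\ep\to0$. The stratum breaks into linear strata, and their multiplicities are found by rescaling the coordinate near colliding roots. Lifting a stratum by marked data and degenerating it to linear strata is a technique used for plane curves by Kerner \cite{Ker}. For Theorem \ref{thmC} we perturb the prescribed jets of $\ph$. The perturbed problem has $U$ solutions, and $C$ of them tend to the locus $a^3=b^2$. In both arguments the possible limits are controlled by a Wronskian, as in the Davenport--Stothers inequality.

\subsection{Tables}
\[
\begin{array}{|l|l||l|l|}\hline
T&K^+_T&T&K^+_T\\\hline
I_1&2Y&I_5&2Y^5+5XY^4\\
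I_2&2Y^2&I_6&2Y^6+7XY^5+X^2Y^4\\
I_3&2Y^3+XY^2&I_7&2Y^7+9XY^6+4X^2Y^5\\
I_4&2Y^4+3XY^3&I_8&2Y^8+11XY^7+9X^2Y^6+X^3Y^5\\\hline
\end{array}
\]
\[
\begin{array}{|c|l|l||c|l|l|}\hline
n&\bT&U-C=N&n&\bT&U-C=N\\\hline
1&6I_1&72-32=40&2&I_5,I_5,I_1&144-142=2\\
2&11I_1&5184-1422=3762&2&I_6,II,III&8-6=2\\
2&I_9,I_1,I_1&192-190=2&4&I_{19},I_1,I_1&24912-24892=20\\
2&I_8,I_2,I_1&138-137=1&4&7I_3&12288-12281=7\\
2&I_6,I_3,I_2&96-95=1&4&10I_2,I_1&26244-25254=990\\\hline
\end{array}
\]

\subsection{Plan of the paper}
Section 2 collects local facts. Theorem \ref{thmA} is proved in Section 3 and Theorem \ref{thmC} in Section 4. The Appendix counts the plane graphs, which proves Theorem \ref{thmB} and identifies the series $F_T$ and $G$. It ends with a comparison with known cases.

\section{Preliminaries}
In this section the curve is the affine line with coordinate $t$, and $a,b$ are polynomials.

\subsection{The Wronskian}
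Put $W=3a'b-2ab'$, so that $\ph'/\ph=W/(ab)$. If $T$ is satisfied at a point, then $\ord W\ge w-1$ there. Hence $\prod(t-t_i)^{w_i-1}$ divides $W$ everywhere on $Z_\bT$.

\begin{Lemma}\label{boundary}
If at a point of $Z_\bT$ the quotient $W/\prod(t-t_i)^{w_i-1}$ vanishes at no $t_i$, then the point lies in $Z^\circ_\bT$.
\end{Lemma}
\begin{proof}
Local changes of the coordinate and of the trivialization preserve $Z_\bT\setminus Z^\circ_\bT$, which has codimension greater than $\sum w_i$. So it suffices to show that the orbit of the point has codimension at most $\sum w_i$.

Suppose the $t_i$ occupy $s'$ distinct positions $x$. These positions can be moved independently. At a fixed $x$ the infinitesimal action is
\[
(f,\xi)\mapsto\big(2fa+(t-x)\xi a',\ 3fb+(t-x)\xi b'\big),\qquad f,\xi\in\mC\{t-x\}.
\]
Its determinant is $-(t-x)W$, so on jets its cokernel has dimension at most $1+\ord_xW$. The codimension of the orbit is therefore at most $s-s'+\sum_x(1+\ord_xW)=\sum w_i$.
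\end{proof}

For a first order deformation $(\dot a,\dot b)$ put $V=3\dot ab-2a\dot b$, so that $\dot\ph/\ph=V/(ab)$. We use two facts.
\begin{itemize}
\item[(V1)] If the deformation preserves the condition $T$ at a point moving with velocity $\dot t$, then $V+\dot t\,W$ has order at least $w$ there. For $\dot t=0$ this follows from the definitions. The general case follows by translation.
\item[(V2)] If $V=0$, then $(\dot a,\dot b)=(2\gamma a,3\gamma b)$ for a rational function $\gamma$. If in addition $\ord\dot a\ge\ord a$ at every common zero of $a$ and $b$, then $\gamma$ has no finite poles. In that case $\gamma=0$ for deformations of monic polynomials. For binary forms the same argument on $\mP^1$ shows that $\gamma$ is constant.
\end{itemize}

\begin{Lemma}\label{rigid}
The collections in Definition \ref{defh} are non-degenerate solutions of $\sum w_i$ equations in $\sum w_i$ unknowns. The function $A^3/B^2$ is branched only over $0,1,\infty$.
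\end{Lemma}
\begin{proof}
There are $\alpha+\beta+s-1=\sum w_i$ unknowns. Comparing degrees gives $W=(3\alpha-2\beta)\prod(\tau-\tau_i)^{w_i-1}$. So the common zeros of $A,B$ are among the $\tau_i$. The type $I_0^*$ cannot occur, as it forces $\ord W\ge5$. Hence $A^3/B^2$ takes values in $\{0,1,\infty\}$ at all $\tau_i$ and at $\infty$, which gives the second claim.

For a tangent vector to the solutions we have $\deg V\le\deg W$. By (V1), $V=cW$ with $c=-\dot\tau_i$ for every $i$. Since $\dot\tau_1=0$ we get $c=0$, and (V2) finishes the proof.
\end{proof}

\subsection{Rescaling}
Let $\mK$ be the algebraically closed field of convergent Puiseux series in $\ep$, with the non-archimedean absolute value for which $|\ep|<1$. \emph{Reduction} means the limit $\ep\to0$ and is denoted by a bar. The reduction of a rational function is a rational function or the constant $\infty$.

Let $\|f\|_r$ be the Gauss norm of $f\in\mK(t)$ on the disc $|t-t_0|\le r$. Then $\log\|f\|_r$ is a continuous piecewise linear function of $\log r$. Its left slope is the number of zeros minus the number of poles in the open disc. Its right slope is the same difference for the closed disc. The reduction of $f$ \emph{on the disc} of radius $|\rho|$ is the reduction of $f(t_0+\rho\tau)$.

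\begin{Lemma}\label{disc}
Let $a,b\in\mK[t]$ be non-zero and $\ph=c\,a^3/b^2$ with $c\in\mK^*$.

(1) If $|t_0|\le1$, $\ph(t_0)=1$ and $\bar\ph(\bar t_0)\ne1$, then $\ph$ has non-constant reduction on some closed disc of radius less than $1$ about $t_0$.

(2) Suppose $\ph$ has non-constant reduction on a closed disc containing $\alpha$ roots of $a$ and $\beta$ roots of $b$. Then the disc contains at most $\alpha+\beta-1$ roots of $W$, and equality implies $3\alpha\ne2\beta$.
\end{Lemma}
\begin{proof}
(1) The norm $\|\ph-1\|_r$ tends to $0$ with $r$. It is at least $1$ for $r$ slightly below $1$. Take the smallest $r$ at which it equals $1$. On this disc $\ph-1$ has a non-zero reduction, and the reduction vanishes at $\tau=0$ because the left slope is positive.

(2) Divide $a(t_0+\rho\tau)$ and $b(t_0+\rho\tau)$ by constants so that they have non-zero reductions $A,B$. These have degrees $\alpha,\beta$, and $A^3/B^2$ is non-constant. So $W(A,B)\neq0$, and its degree is the number of roots of $W$ in the disc. That degree is at most $\alpha+\beta-1$, with equality only if $3\alpha\neq2\beta$.
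\end{proof}

\section{Degeneration to linear strata}
Define $Z_\ep\subset E$ in the same way as $Z_\bT$, with $\ph=\ep\,a^3/b^2$. For a partition $\Pi$ and pairs $(\alpha_J,\beta_J)$ let $L_{\Pi,\alpha,\beta}\subset E$ be the following \emph{linear stratum}. The points in each block $J$ coincide, at a point $t_J$, while $a$ vanishes on $\sum\alpha_Jt_J$ and $b$ vanishes on $\sum\beta_Jt_J$.

This is a subbundle of $E$ over a diagonal, with quotient $\cP_\alpha(\cL^4)\oplus\cP_\beta(\cL^6)$. Its class is therefore $\iota_{\Pi*}(e_\alpha(4)e_\beta(6))$. The fibres of a flat family over $\mathbb A^1$ are rationally equivalent \cite[\S1.6]{Ful}, so Theorem \ref{thmA} follows from the next statement.

\begin{Proposition}\label{limit}
As a cycle, $\lim_{\ep\to0}Z_\ep=\sum\big(\prod_Jh_J\big)L_{\Pi,\alpha,\beta}$, summed over decorated partitions. The limit $\ep\to\infty$ is given by the same formula with $3\alpha_J>2\beta_J$.
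\end{Proposition}
\begin{proof}
The statement is local, so we may assume that the curve is the affine line and $S$ is a point. We treat $\ep\to0$. For the other limit replace $\ep$ by $\ep^{-1}$.

{\bf Step 1. The components.} Every component of the limit has codimension $\sum w_i$. Its general point is the reduction of a $\mK$-point $(t_i,a,b)$ of $Z^\circ_\ep$. Let $\Pi$ record which $\bar t_i$ coincide, and let $\alpha_J,\beta_J$ be the orders of $\bar a,\bar b$ at the point of the block $J$. After adding general multiples of $\prod(t-t_i)^{n_0}$ to $a$ and $b$, these orders are at most $n_0|J|$. The component then lies in $L_{\Pi,\alpha,\beta}$, which has codimension $\sum_J(|J|-1+\alpha_J+\beta_J)$.

Fix $J$. Since $\bar\ph=0$, Lemma \ref{disc}(1) gives a disc about each $t_i$, $i\in J$, of non-linear type. Keep the maximal discs, which are disjoint. By Lemma \ref{disc}(2) each of them contains at least $1+\sum(w_i-1)$ roots of $ab$, the sum being over the $t_i$ in that disc. A point $t_i$ of linear type outside the discs is a root of $ab$ of multiplicity $w_i$. Hence
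\[
\alpha_J+\beta_J\ \ge\ \sum_{i\in J}(w_i-1)+\nu_J,
\]
where $\nu_J\ge1$ is the number of maximal discs plus the number of outside points. Comparing codimensions, we find that equality holds, $\nu_J=1$, and the component is $L_{\Pi,\alpha,\beta}$.

So either $J$ is one point of linear type, or a single disc, of radius $r_J$, contains all the $t_i$ with $i\in J$ and all the $\alpha_J+\beta_J$ roots. In the second case $\|\ph\|_{r_J}=1$ and $\|\ph\|_1=|\ep|$, and the slope in between is $3\alpha_J-2\beta_J$. Therefore
\begin{equation}\label{radius}
r_J^{\,2\beta_J-3\alpha_J}=|\ep|,
\end{equation}
and in particular $3\alpha_J<2\beta_J$.

{\bf Step 2. The multiplicities.} Take any decorated partition and a general point of $L_{\Pi,\alpha,\beta}$. We construct a transversal slice there. Fix the first point $t_J$ of each block and let the other points move. Put $a=a_1\prod A_J$ and $b=b_1\prod B_J$, with $a_1,b_1$ fixed and $A_J,B_J$ monic polynomials near $(t-t_J)^{\alpha_J},(t-t_J)^{\beta_J}$.

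The required multiplicity is the number of $\mK$-points of $Z_\ep$ on the slice that reduce to its centre, counted with their multiplicities. As the slice is general, these points lie in $Z_\ep^\circ$.

For a block of the first kind the conditions determine $A_J,B_J$ linearly. For a block of the second kind substitute
\[
t=t_J+\rho_J\tau,\qquad A_J=\rho_J^{\alpha_J}\cA_J(\tau),\qquad B_J=\rho_J^{\beta_J}\cB_J(\tau),\qquad \rho_J^{2\beta_J-3\alpha_J}=c_J\ep.
\]
Here $c_J\in\mC^*$ is chosen so that $\ph$ equals $\cA_J^3/\cB_J^2$ times a factor tending to $1$. By Step 1 and (\ref{radius}), the polynomials $\cA_J,\cB_J$ and the rescaled points have reductions, and these lie in $Z_{(T_i)_{i\in J}}$. The reduced Wronskian has degree $\alpha_J+\beta_J-1=\sum_{i\in J}(w_i-1)$. By Lemma \ref{boundary} the reduction is one of the $h_J$ collections of Definition \ref{defh}.

Conversely, in the rescaled unknowns the equations are holomorphic in a root of $\ep$. At $\ep=0$ they split into the non-degenerate systems of Lemma \ref{rigid}, one for each block of the second kind. By the implicit function theorem each of the $\prod h_J$ choices extends to exactly one solution, and that solution is simple.
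\end{proof}

\begin{Example}
For $\bT=(I_1,I_1)$ the formula gives
\[
4\cdot6\lambda_1(6\lambda_2-\delta_{12})+2\cdot6\lambda_1\delta_{12}=12\lambda_1(12\lambda_2-\delta_{12}).
\]
This is the class of pairs of roots of the discriminant, as it should be.
\end{Example}

\section{Enumeration in the non-universal range}
We now prove Theorem \ref{thmC}. At a point of starred type divide $(a,b)$ by $((t-t_i)^2,(t-t_i)^3)$. This lowers $n$ by one and removes the star. For $I_0^*$ no condition remains, because the point is general and the other conditions leave finitely many pairs. The expressions $U$ and $C$ are unchanged by this operation. So we may assume that all types are $I_k,II,III,IV$.

If all the types are linear, then $N=0$ because $\sum(\alpha_i+\beta_i)>5n$. Also $U=0$, and $C=0$ because $s>n$ and $q$ divides each $F_{T_i}$. So assume that some $I_k$ occurs.

\subsection{General position}
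For a pair with non-constant $\ph$ and a point $x\in\mP^1$ put
\[
c_x=\ord_xa+\ord_xb+\max(0,\ord_x(\ph-1)).
\]
\begin{Lemma}\label{general}
If the $t_i$ are general and $c_{t_i}\ge w_i$ for all $i$, then $c_{t_i}=w_i$, and $c_x\le1$ at all other points.
\end{Lemma}
\begin{proof}
The Wronskian is a form of degree $5n-2$. If $\ph(x)\in\{0,1,\infty\}$, its order at $x$ is $c_x-1$. Otherwise its order is $c_x+\ord_xd\ph$. Let $\Lambda=\{x:c_x>0\}$. Among the points with $\ph(x)\notin\{0,1,\infty\}$, suppose $f$ are critical points of $\ph$ and $f'$ belong to $\Lambda$. Then
\[
\sum_{x\in\Lambda}(c_x-1)+f+f'\le5n-2.
\]
Up to finitely many choices, $\ph$ is determined by its critical values and an automorphism of $\mP^1$. Likewise the pair is determined by $\ph$ and $\Lambda$. So the pairs with given numerical data depend on at most $3+f+f'$ parameters. Since $\Lambda$ contains $s$ general points,
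\[
s\le3+f+f'\le5n+1-\sum_{x\in\Lambda}(c_x-1).
\]
Together with $\sum w_i=5n+1$ this gives the claim.
\end{proof}
The lemma shows that our pairs are minimal Weierstrass data with fibre $T_i$ over $t_i$ and no other singular fibres except $I_1$. It also shows that every non-isotrivial surface with these fibres satisfies $T_i$ at $t_i$.

Each pair is a non-degenerate solution. Indeed, by (V1) the form $V$ of degree $5n$ has $5n+1$ zeros, so $V=0$. By (V2) the deformation is trivial.

\subsection{The perturbed problem}
At each point of type $I_{k_i}$ choose a general polynomial $g_i$ of degree less than $k_i$. Require that $a,b$ do not vanish at $t_i$ and that
\begin{equation}\label{pert}
\ph\equiv\exp(\ep g_i)\mod(t-t_i)^{k_i}.
\end{equation}
At the points of linear type require $\ord a\ge\alpha_i$ and $\ord b\ge\beta_i$, and put $g_i=0$.

\begin{Lemma}\label{U}
The perturbed problem has $U$ solutions over $\mK$.
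\end{Lemma}
\begin{proof}
It suffices to count solutions for general complex jets on the right of (\ref{pert}). Let $R=\prod\mC[t]/(t-t_i)^{k_i}$, of dimension $\nu=\sum k_i$. Let $\Gamma\subset\mP(R)\times\mP(R)$ be the closure of the set of pairs of units with $a^3/b^2$ constant. It has dimension $\nu-1$. Write its class as $M=\sum M_iX^iY^{\nu-1-i}$.

Put $d=2n-\sum\alpha_i$ and $d'=3n-\sum\beta_i$, so that $d+d'=\nu-1$. If $d<0$ or $d'<0$, there are no solutions and $M_d=0$. Otherwise the admissible forms give a subspace $\mP^d\times\mP^{d'}\subset\mP(R)^2$. The group $(R^\times)^2$ has finitely many orbits on $\mP(R)^2$, given by the orders of vanishing. The subspace meets each orbit transversally or not at all. Apply Kleiman's theorem \cite{Kle} on each orbit. A general translate of $\Gamma$ then meets the subspace transversally, and only in pairs of units. So in all cases there are $M_d$ solutions.

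The polynomial $M$ is also the $(\mC^*)^2$-equivariant class of the cone over $\Gamma$ in $R\times R$. On this cone $b^2/a^3$ is a rational function of weight $2Y-3X$. Its level sets are products of the one-point strata $Z_\ep$. By Proposition \ref{limit} its divisor gives
\[
(2Y-3X)\,M=\prod K^+_{I_{k_i}}-\prod K^-_{I_{k_i}}.
\]
Multiply by the monomials $K^\pm_{T_i}$ of the linear types and put $X=2z$, $Y=3$. After division by $1-z$, the coefficient of $z^{2n}$ on the left is $6\cdot2^{2n}3^{3n}M_d$. Thus $M_d=U$.
\end{proof}

Let $v_i$ be the polynomial of degree less than $k_i$ congruent to $\exp(-\ep g_i/3)$. Its reduction is $1$, and $(v_ia,b)$ satisfies $I_{k_i}$ at $t_i$. Local statements at $t_i$ will be applied to this pair.

\begin{Lemma}\label{N}
Exactly $N(\bT)$ solutions of the perturbed problem have $\bar\ph\not\equiv1$.
\end{Lemma}
\begin{proof}
Scale $a$ and $b$ separately so that both have non-zero reductions, and write $\ph=c\,a^3/b^2$. Suppose $\bar\ph$ is a constant other than $1$, possibly $0$ or $\infty$. By Lemma \ref{disc}, $\bar a\bar b$ has order at least $w_i$ at each point of type $I_k$. The same holds trivially at the other $t_i$. This is impossible in degree $5n$.

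So $\bar\ph$ is non-constant, and we may take $c=1$. We claim that $c_{t_i}>w_i$ whenever $(\bar a,\bar b)$ fails to satisfy $T_i$. For linear types this is clear. For $I_k$ there are two cases.
\begin{itemize}
\item If $\bar\ph(t_i)\in\{0,1,\infty\}$, then $c_{t_i}=1+\ord\overline W>k$ by Lemma \ref{boundary}.
\item Otherwise $3\ord\bar a=2\ord\bar b$, and Lemma \ref{disc} gives $\ord\bar a+\ord\bar b>k$.
\end{itemize}
By Lemma \ref{general} the reduction is therefore one of the $N(\bT)$ pairs. These are non-degenerate, so each is the reduction of exactly one solution.
\end{proof}
It remains to show that exactly $C$ solutions have $\bar\ph\equiv1$.

\subsection{Clusters}
\begin{Definition}
A \emph{cluster} of type $T$ and size $m$ is a pair of monic polynomials $(A,B)$ of degrees $2m,3m$ that satisfies $T$ at $0$ and has $W=c\,\tau^{w-1}$ with $c\ne0$. A \emph{free cluster} is a monic pair of these degrees for which $W$ is a non-zero constant and the roots of $A$ have sum zero. For free clusters we put $w=1$.
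\end{Definition}
For a cluster $r=5m-w$ is positive, and at infinity $\log(A^3/B^2)=L\tau^{-r}+\cdots$ with $L\ne0$. By scaling $\tau$, the number of clusters with a given $L$ does not depend on $L$. Call this number $f_T(m)$, or $f(m)$ for free clusters. Put $f_{I_k}(0)=1$, and $f_T(0)=0$ for linear $T$. In the Appendix we show that
\begin{equation}\label{counts}
\sum_mf_T(m)q^m=F_T,\qquad f(m)=\frac{5m-1}{m+1}u_m.
\end{equation}

Let $a,b\in\mK[t]$ have non-zero reductions, with $\bar\ph\equiv1$ and $\ph\not\equiv1$. Choose $\eta$ with $|\eta|=\|\ph-1\|_1$, and let $\theta\neq0$ be the reduction of $(\ph-1)/\eta$. The poles of $\theta$ are among the zeros of $\bar a$. Its derivative is the reduction of $W/(\eta ab)$. Hence
\begin{equation}\label{dav}
\ord_x\theta\ge1-5m\quad\text{if}\quad\ord_x\bar a=2m>0.
\end{equation}

\begin{Lemma}\label{cluster}
Let $\ord_0\bar a=2m$ and $e=\ord_0\theta$. Assume one of the following:
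\begin{itemize}
\item $(a,b)$ satisfies $I_w$ at $0$;
\item $t^\alpha\mid a$, $t^\beta\mid b$ and $w=\alpha+\beta$, where $(\alpha,\beta)$ is $(1,0),(1,1),(1,2)$ or $(2,2)$.
\end{itemize}
Then $e\ge w-5m$.

Suppose that equality holds and $m>0$. Then $r=-e$ is positive. Take the roots of $a$ and of $b$ in $|t|<1$ and divide them by $\eta^{1/r}$. The monic polynomials with these roots have reductions, and the reduced pair has $W=c\,\tau^{w-1}$ with $c\neq0$.
\end{Lemma}
\begin{proof}
We use induction on $m$. If $m=0$ the type is $I_w$, and $e\ge w$ is clear. Let $m>0$ and $e\le w-5m$.

Some root of $ab$ in $|t|<1$ is non-zero. For $I_w$ all of them are. In the other cases $e<0$, whereas $t^{6m}\mid a^3-b^2$ would give $e\ge0$. Let $\rho$ be such a root of largest absolute value, and put
\[
A=a(\rho\tau)/\rho^{2m},\qquad B=b(\rho\tau)/\rho^{3m}.
\]
The reductions have degrees $2m,3m$, and $\deg(\bar A^3-\bar B^2)<6m$. The polynomial $a^3-b^2$ has $6m+e$ roots in $|t|<1$. So $A^3-B^2$, divided by a constant of the same norm, has a reduction of degree at most $6m+e$.

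Suppose $\bar A^3=\bar B^2$, so that $\bar A=P^2$ and $\bar B=P^3$. Then $P$ has order $m_0<m$ at $0$, and it has $\ell\ge1$ other distinct roots, of multiplicities $m_j$. Consider the function $\theta$ attached to $(A,B)$. Its order is at least $-e$ at infinity. By induction its order at $0$ is at least $w-5m_0$. By (\ref{dav}) its order at the other roots is at least $1-5m_j$. The sum of its orders is thus at least $-e+w-5m+\ell>0$, which is impossible.

Hence $\bar A^3-\bar B^2$ is non-zero, of degree $6m-r$ with $r\ge\max(1,-e)$. Then $W(\bar A,\bar B)$ has degree $5m-r-1$ and is divisible by $\tau^{w-1}$. This gives $r\le5m-w\le-e$. So $r=5m-w=-e$ and $W(\bar A,\bar B)=c\,\tau^{w-1}$.

Moreover all the $6m-r$ roots of $a^3-b^2$ in $|t|<1$ lie in $|t|\le|\rho|$. Therefore $|\rho|^{6m}=\|a^3-b^2\|_{|\rho|}=|\eta|\,|\rho|^{6m-r}$, that is $|\rho|^r=|\eta|$.
\end{proof}

\subsection{An interpolation problem}
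Take a solution of the perturbed problem with $\bar\ph\equiv1$. Its reduction is $(p^2,p^3)$ for a form $p$ of degree $n$. Let $m_i=\ord_{t_i}p$, and let $z_1,\dots,z_\ell$ be the other roots of $p$, of multiplicities $\mu_j$. For linear types $m_i\ge1$. Put $e_i=w_i-5m_i$ and $r_j=5\mu_j-1$. Then
\begin{equation}\label{sum}
\sum e_i-\sum r_j=\ell+1.
\end{equation}
Choose $\eta$ with $|\eta|=\max(|\ep|,\|\ph-1\|_1)$. Let $\theta$ and $\delta$ be the reductions of $(\ph-1)/\eta$ and $\ep/\eta$. Lemma \ref{cluster} and (\ref{dav}) give $\ord_{t_i}(\theta-\delta g_i)\ge e_i$ and $\ord_{z_j}\theta\ge-r_j$. These inequalities are trivial when the function in question is zero.

If $\delta=0$, then $\theta\ne0$ has more zeros than poles by (\ref{sum}). So $\delta\neq0$ and we may take $\eta=\ep$. Thus
\begin{equation}\label{interp}
\ord_{t_i}(\theta-g_i)\ge e_i,\qquad\ord_{z_j}\theta\ge-r_j,\qquad\theta\text{ has no other poles.}
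\end{equation}

\begin{Lemma}\label{pade}
Fix the numbers $m_i,\mu_j$. For general $g_i$ the problem (\ref{interp}) has $\ell!\prod r_j$ solutions $(\theta,z_1,\dots,z_\ell)$ with the $z_j$ distinct and different from the $t_i$. They are non-degenerate. Equality holds in (\ref{interp}) at every $z_j$ and at every $t_i$ with $m_i>0$.
\end{Lemma}
\begin{proof}
Let $d=\sum_{e_i<0}|e_i|+\sum r_j$. The collections $(\theta,z)$ with the allowed poles form a smooth variety of dimension $d+1+\ell$. By (\ref{sum}) this equals $\sum_{e_i>0}e_i$. So we are prescribing a general value of a map to a space of jets of the same dimension. The solutions are therefore finite in number and non-degenerate, and their pole orders are exact. If $0\le e_i<k_i$, the solutions do not depend on the coefficient of $(t-t_i)^{e_i}$ in $g_i$. This gives the remaining equalities.

To count the solutions write $\theta=H/Q$ with forms of degree $d$, where
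\[
Q=\prod_{e_i<0}(t-t_i)^{-e_i}\prod_j(t-z_j)^{r_j}.
\]
The conditions read $H\equiv g_iQ\bmod(t-t_i)^{e_i}$ for $e_i>0$. Eliminating $H$ leaves $\ell$ equations of multidegree $(r_1,\dots,r_\ell)$ on $(\mP^1)^\ell$.

Suppose that at a solution some $z_j$ coincide with each other or with some $t_i$. Then $H/Q$ solves a problem of the form (\ref{interp}) with these points merged: the $r_j$ are added together, or subtracted from $e_i$. The left side of (\ref{sum}) is unchanged, but there are fewer moving points. That problem has more conditions than parameters, so it has no solution for general $g_i$. B\'ezout's theorem now gives $\ell!\prod r_j$.
\end{proof}

We can therefore apply the equality case of Lemma \ref{cluster} at each root of $p$. At $z_j$ we use it with $(\alpha,\beta)=(1,0)$, after moving a root of $a$ to the origin. It follows that $e_i<0$ whenever $m_i>0$, and that each root of $p$ carries a cluster. At $t_i$ the cluster has type $T_i$, by Lemma \ref{boundary}. At $z_j$ it is free, after a translation.

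\subsection{The count}
\begin{Lemma}\label{lift}
Assume $e_i<0$ whenever $m_i>0$. Then each solution of (\ref{interp}) comes from exactly $\prod_if_{T_i}(m_i)\prod_jf(\mu_j)$ solutions of the perturbed problem.
\end{Lemma}
\begin{proof}
Choose $t$ so that all $t_i,z_j$ are finite. Index the poles of $\theta$ by $\nu$, let $r_\nu$ be their orders, and fix $\rho_\nu=\ep^{1/r_\nu}$. A perturbed solution is given by the factorization
\begin{equation}\label{factor}
\ph=\exp(\ep y_0)\prod_\nu\frac{\cA_\nu^3}{\cB_\nu^2}\Big(\frac{t-\zeta_\nu}{\rho_\nu}\Big),
\end{equation}
where the monic pair $(\cA_\nu,\cB_\nu)$ reduces to a cluster. At a marked point $\zeta_\nu=t_i$. Otherwise $\zeta_\nu$ is the mean of the nearby roots of $a$.

{\bf Step 1. Coordinates near a cluster.} Let $(\cA,\cB)$ vary among monic pairs. For a linear type keep $\tau^\alpha\mid\cA$ and $\tau^\beta\mid\cB$. In the free case keep the sum of the roots of $\cA$ equal to zero. These spaces have dimension $r$. For $I_k$ impose nothing, so the dimension is $r+k$. Expand
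\[
\log(\cA^3/\cB^2)=\sum_{j\ge1}L_j\tau^{-j}\ \text{ at }\infty,\qquad
\log(\cA^3/\cB^2)=\sum_{j\ge0}l_j\tau^j\ \text{ at }0\ \text{ (for $I_k$)}.
\]
We claim that $L_1,\dots,L_r$, together with $l_0,\dots,l_{k-1}$ for $I_k$, are local coordinates at the cluster.

If a tangent vector kills their differentials, then $\deg V\le5m-r-1=w-1$. In the marked cases $\tau^w\mid V$, so $V=0$ and (V2) applies. In the free case $V$ is a constant multiple of $W$. By (V2) the vector is then a multiple of the translation $(\cA',\cB')$, and the condition on the sum of roots makes it zero. This proves the claim. At the cluster all the coordinates vanish except $L_r=L$.

{\bf Step 2. The equations.} Put $L_j=\rho_\nu^{r_\nu-j}y_{\nu j}$ for $j\le r_\nu$. Away from $\zeta_\nu$, the logarithm of the $\nu$-th factor of (\ref{factor}) is
\[
\ep\Big(\sum_{j=1}^{r_\nu}y_{\nu j}(t-\zeta_\nu)^{-j}+O(\rho_\nu)\Big).
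\]
For a solution lying over $\theta$, the function $\ep^{-1}\log\ph$ tends to $\theta$ locally uniformly away from the poles. By Cauchy's formula the $y_{\nu j}$ tend to the coefficients of the polar parts of $\theta$, and $y_0\to\theta(\infty)$. In particular the number $L$ of each cluster is the leading polar coefficient of $\theta$. This leaves $\prod f_{T_i}(m_i)\prod f(\mu_j)$ choices of clusters.

Fix one choice. Take as unknowns $y_0$, the $y_{\nu j}$, the coordinates $l_j$, and the centres $\zeta_\nu$ of the free clusters. At a point of type $I_k$ with a cluster, (\ref{pert}) becomes $l_j=\ep\rho_\nu^j\cdot(\text{a holomorphic function})$ for $j<k$. At a point of type $I_k$ without a cluster, take the logarithm of (\ref{pert}) and divide by $\ep$.

The resulting system is holomorphic in a root of $\ep$. At $\ep=0$ it consists of the equations $l_j=0$ and the problem (\ref{interp}), so it is non-degenerate by Lemma \ref{pade}. Hence it has exactly one solution with the given reduction.
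\end{proof}

Now sum over all $m_i,\mu_j$ with $\sum m_i+\sum\mu_j=n$, and divide by $\ell!$ for the ordering of the $z_j$. The terms with $0<5m_i\le k_i$ vanish, as $f_{T_i}(m_i)=0$. By Lemmas \ref{pade} and \ref{lift} and by (\ref{counts}), the number of solutions with $\bar\ph\equiv1$ is
\[
[q^n]\ \prod_iF_{T_i}\ \sum_{\ell\ge0}\Big(\sum_{\mu\ge1}(5\mu-1)f(\mu)q^\mu\Big)^\ell=C.
\]
With Lemmas \ref{U} and \ref{N} this proves Theorem \ref{thmC}.\qed

\appendix
\section{Appendix}
\subsection{Reduction to plane graphs}
Consider a cluster of type $T$, or a pair counted by $h(I_k;\alpha,\beta)$. In both cases $W$ is a monomial. So on $\mC^*$ the function $\ph=A^3/B^2$ has triple zeros, double poles and no other critical points.

The preimage of $[-\infty,0]$ is a bipartite graph on the sphere. Its black vertices are the zeros and its white vertices are the poles. Its faces correspond to the points of $\ph^{-1}(1)$, and the degree of a face is its number of black corners. Apart from the marked vertices or faces at $\tau=0,\infty$, black vertices have degree $3$, white vertices have degree $2$, and faces are bigons.

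By Riemann's existence theorem every such marked graph arises in this way, and it determines $\ph$ up to scaling $\tau$ \cite[Ch.~2]{LZ}. Let $e$ be the local degree of $\ph$ at $\infty$. Fixing the leading coefficient there leaves $e/|\mathrm{Aut}|$ functions. So our numbers are $e$ times the number of graphs, each counted with weight $1/|\mathrm{Aut}|$.

Following \cite{PZ}, we merge parallel edges across the unmarked bigons and record their number as a weight. The result is a tree if one face is marked. It is a graph with one cycle if two faces are marked.

Let $X,Y$ count the unmarked black and white vertices, and put $q=X^2Y^3$. A \emph{branch} is an unmarked subtree hanging from the black end of an edge of weight $1$. Its top vertex carries either a white leaf on an edge of weight $2$, or two white vertices, each followed by a branch. So the series $\mathfrak b$ of branches satisfies $\mathfrak b=XY+XY^2\mathfrak b^2$, which gives
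\[
\mathfrak b=\frac{u(q)}{XY^2}.
\]
Cyclic sequences of objects with series $\mathfrak s$, weighted by $1/|\mathrm{Aut}|$, have series $-\log(1-\mathfrak s)$.

\subsection{One marked face: proof of Theorem \ref{thmB}}
An edge at the marked vertex, together with everything beyond it, contributes the following series.
\[
\begin{array}{c|ccc}
\text{weight of the edge}&1&2&3\\\hline
\text{marked vertex black}&Y\mathfrak b=u/(XY)&Y&-\\
\text{marked vertex white}&\mathfrak b=u/(XY^2)&XY\mathfrak b=u/Y&X
\end{array}
\]
So the trees with a marked black or white vertex have the series
\[
-\log\Big(1-Y-\frac u{XY}\Big),\qquad-\log\Big(1-X-\frac uY-\frac u{XY^2}\Big).
\]
For $h(I_k;\alpha,\beta)$ the marked vertex is $\infty$. It has degree $|2\beta-3\alpha|$ and is black when $2\beta>3\alpha$. The marked face has degree $\deg W+1=\alpha+\beta$. Apply $2Y\partial_Y-3X\partial_X$ to the first series and its negative to the second. This operator kills $u(X^2Y^3)$, and we obtain the two formulas of Theorem \ref{thmB}. The formula for $I_k^*$ follows by dividing $(A,B)$ by $(\tau^2,\tau^3)$.\qed

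For clusters of types $II,III,IV$ the marked vertex is $0$. It is black of degree $1$, white of degree $1$, and black of degree $2$ respectively. The corresponding series are
\[
\frac u{XY},\qquad\frac u{XY^2},\qquad Y+\frac{u^2}{2X^2Y^2}.
\]
Multiplied by $X^\alpha Y^\beta$ they become $u$, $u$ and $q+u^2/2=(q+u)/2$. Since $e=5m-w$, this proves (\ref{counts}) for these types.

\subsection{Two marked faces}
For a cluster of type $I_k$ both $0$ and $\infty$ are faces. White vertices have total weight $2$, so all edges of the cycle have weight $1$. Cut the cycle into segments, each with one black and one white vertex. The third edge of the black vertex leads to a white vertex followed by a branch. A segment therefore has series $XY^2\mathfrak b=u(q)$.

A segment counted by $q^j$ has $6j$ black corners. Of these, $j$ lie in bigons, one lies on the side of the cycle opposite to the branch, and $5j-1$ lie on the side of the branch. Let $z$ count the degree of the face at $0$. The two positions of the branch contribute $z\,u(q)$ and $z^{-1}u(qz^5)$. Taking cyclic sequences and multiplying by $e=5m-k$ gives $F_{I_k}$. In particular $f_{I_1}(m)=(5m-1)u_m$.

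For a free cluster $A^3-B^2$ has $m+1$ simple roots. Moving one of them to $0$ gives a cluster of type $I_1$ with the same $L$, and each cluster of type $I_1$ arises exactly once. Thus $f(m)=f_{I_1}(m)/(m+1)$, which completes the proof of (\ref{counts}).

\subsection{Comparison with known cases}
The tables use
\begin{gather*}
G=1+8q+91q^2+1042q^3+11938q^4+\cdots,\\
F_{I_1}=1+4q+9q^2+28q^3+95q^4+\cdots,\\
F_{I_2}=1+4q^2+13q^3+45q^4+\cdots,\qquad F_{I_3}=1+4q^3+17q^4+\cdots
\end{gather*}
\begin{itemize}
\item The values $40$ and $3762$ agree with \cite{Cle} and \cite{Vak}.
\item For $n=2$ there are ten triples $(I_{k_1},I_{k_2},I_{k_3})$ with $\sum k_i=11$. The formula gives $0$ for six of them. The other four appear in the table, and they are exactly the configurations in Beauville's list \cite{Bea} that contain a fibre $I_1$.
\item The elliptic K3 surface with a fibre $I_{19}$ is unique and has five fibres $I_1$ \cite{Shi}. There are $20$ ordered pairs of these, in agreement with the table.
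\end{itemize}

\end{document}
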